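\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{A Simple Analysis of Two Concurrent\\ Connected Components Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Tarjan proved that two very simple concurrent algorithms, \textsf{R} and \textsf{RA}, find the connected components of an $n$-vertex, $m$-edge graph in $\Theta(\lg n)$ steps and $\Theta(m\lg n)$ work.\footnote{Throughout, $\lg$ means $\log_2$.} Their proof treats the algorithms separately, by a case analysis that spans up to five rounds at a time. We give one short proof for both. We prune the graph to a minimal subgraph on which the algorithm is still slow, and show that on this subgraph the number of tree levels shrinks by a factor of $5/6$ in every round. It follows that both algorithms stop in fewer than $5\lg n$ rounds.
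\end{abstract}

\section{Introduction}

A standard way to find connected components concurrently is to grow a forest by alternating two operations. One links trees that are joined by an edge. The other flattens trees by replacing parents by grandparents. The classical $O(\lg n)$-step algorithms of this kind \cite{SV82,AS87} have an extra linking step, whose purpose is to make every unfinished tree change in every round.

Liu and Tarjan \cite{LT19,LT22} showed that the extra step can be dropped if each root links to the smallest vertex offered to it. The main result of their paper is a $\Theta(\lg n)$ step bound for two such algorithms, \textsf{R} and \textsf{RA}. The algorithms take a few lines to state, but their analysis takes several pages. The difficulty is that a flat tree can wait for many rounds, and almost all the trees can be waiting at once.

Our goal is a proof about as simple as the algorithms. The idea is to discard every part of the graph that does not help to delay one chosen edge. In what remains, the waiting trees can be charged to the levels of the other trees, so there are few of them. The classical argument, in which a potential drops by a constant factor in each round, then applies. The proof is self-contained, is the same for both algorithms, and improves the constant for both.

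We fix terminology in \S\ref{framework} and put the two algorithms into a common form in \S\ref{algorithms}. The analysis is in \S\ref{efficiency}. We compare it with earlier work in \S\ref{related} and discuss its scope in \S\ref{remarks}.

\section{Algorithmic Framework}\label{framework}

The input is an undirected graph whose $n\ge 2$ vertices are distinct integers and which has $m\ge 1$ edges. The machine is a COMBINING CRCW PRAM: its processes share a memory and run synchronously, and when several write to one location, the smallest value wins. There is a process for each edge and each non-isolated vertex, so there are $\Theta(m)$ processes. \emph{Work} is the product of the number of steps and the number of processes.

Each vertex $v$ has a \emph{parent} $v.p\le v$, initially $v$. It is a \emph{root} if $v.p=v$. The parents define a forest, and each root is the smallest vertex of its tree. The \emph{depth} of a vertex is its distance from its root. A tree is \emph{flat} if it has no vertex of depth greater than one. An input edge is \emph{crossing} if its endpoints are in different trees. The aim is to reach a forest with one flat tree per component.

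\section{Algorithms}\label{algorithms}

The algorithms are built from four operations. In each of them all reads precede all writes.

\begin{itemize}
\item \emph{parent-root-connect}: for each edge $\{v,w\}$ such that $v.p$ is a root and $v.p>w.p$, write $w.p$ to $v.p.p$.
\item \emph{direct-root-connect}: for each edge $\{v,w\}$ such that $v$ is a root and $v>w$, write $w$ to $v.p$.
\item \emph{shortcut}: for each vertex $v$, write $v.p.p$ to $v.p$.
\item \emph{alter}: replace each edge $\{v,w\}$ by $\{v.p,w.p\}$.
\end{itemize}

\noindent
Algorithm \textsf{R}: \textbf{repeat} \{\emph{parent-root-connect}; \emph{shortcut}\} \textbf{until} no parent changes

\smallskip\noindent
Algorithm \textsf{RA}: \textbf{repeat} \{\emph{direct-root-connect}; \emph{shortcut}; \emph{alter}\} \textbf{until} no parent changes

\medskip
A \emph{round} is one iteration, and takes $\Theta(1)$ steps. In \cite{LT22}, \emph{alter} deletes the loops it creates. We keep them, which changes nothing, since a loop stays a loop and causes no write.

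To treat the algorithms together, we regard the input edges as fixed and give each edge two \emph{tokens}, one per endpoint, which are \emph{mates} of each other. Each token starts on its endpoint and is repositioned at the end of each round. In \textsf{R}, the token for endpoint $v$ is put on $v.p$. In \textsf{RA}, the tokens are put on the ends of the altered edge. In both algorithms the connect now reads as follows:

\begin{quote}
Each root $r$ takes as its parent the smallest among $r$ and the vertices that hold mates of tokens on $r$.
\end{quote}

If $r$ takes a parent $s\ne r$, we say that $r$ \emph{links to} $s$. We choose one edge with tokens on $r$ and $s$ and say that $r$ \emph{uses} it. Links only merge trees, and shortcuts do not change their vertex sets. The \emph{depth} of a token is the depth of the vertex holding it.

\begin{lemma}\label{tokens}
Let $q(x)$ be the parent of $x$ just after the connect in some round.
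\begin{enumerate}
\item[(i)] In this round a token on $x$ moves to $q(x)$ or to $q(q(x))$.
\item[(ii)] A token of depth $d$ just after the connect has depth at most $\lfloor d/2\rfloor$ at the end of the round.
\item[(iii)] Two tokens that start the round at the same positive depth in the same tree end it at the same depth in the same tree.
\end{enumerate}
\end{lemma}

\begin{proof}
In \textsf{RA} a token on $x$ moves to $q(q(x))$. In \textsf{R} the token for endpoint $v$ moves from $x=v.p$ to $q(q(v))$. This is $q(q(x))$ if $v$ starts the round as a root, and $q(x)$ otherwise. This gives (i).

The shortcut changes a vertex depth of $d$ to $\lceil d/2\rceil$. By (i), a token of depth $d>0$ therefore ends at depth at most $\lceil (d-1)/2\rceil=\lfloor d/2\rfloor$. One of depth zero stays there. This gives (ii).

In (iii), the connect adds the same amount to both depths. Neither token starts on a root, so $q$ is applied once to both positions in \textsf{R}, and twice to both in \textsf{RA}. The shortcut preserves the equality of the resulting depths.
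\end{proof}

By (i), a token never moves to a larger vertex, stays in the tree that contains its endpoint, and does not leave a root that remains a root. In particular, only a crossing edge can be used, and once used it is no longer crossing.

\begin{lemma}\label{correct}
If a round changes no parent, the trees are flat and their vertex sets are the components.
\end{lemma}

\begin{proof}
The trees are flat because the shortcut changes nothing. A round starts with each token on the parent of some vertex, which here is a root. If an edge were crossing, the larger of the two roots holding its tokens would link. Thus each component lies in one tree. Conversely, each tree lies in one component, since trees merge only along edges.
\end{proof}

Hence both algorithms are correct when they stop. Further rounds would change no parent, so we may speak of the first $k$ rounds for any $k$.

\section{Efficiency}\label{efficiency}

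Fix either algorithm, and suppose that an edge $e^*$ is still crossing after $k\ge1$ rounds. We shall show that $k=O(\lg n)$.

\subsection{Pruning the Graph}

Call a subgraph containing $e^*$ \emph{slow} if $e^*$ is crossing after $k$ rounds of the algorithm run on that subgraph. Let $H$ be a minimal slow subgraph. Lemmas \ref{prune}--\ref{drop} concern the first $k$ rounds of the run on $H$.

\begin{lemma}\label{prune}
\emph{(i)} Every edge of $H$ other than $e^*$ is used. \emph{(ii)} If $X$ is a nonempty set of vertices of $H$ containing no endpoint of $e^*$, then some root outside $X$ uses an edge with an endpoint in $X$.
\end{lemma}

\begin{proof}
Let $H'$ be a subgraph of $H$ that contains $e^*$ and every edge used by a vertex of $H'$. By induction on rounds, the runs on $H$ and $H'$ agree on all parents and tokens of $H'$. Indeed, in a connect, a root of $H'$ has a subset of the options it has in $H$, including the one it takes in $H$. It therefore gets the same parent in both runs, and the rest of the round is determined by these parents. Thus $H'$ is slow, so $H'=H$. If (i) or (ii) failed, deleting the unused edge or the set $X$ would give such a subgraph $H'\neq H$.
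\end{proof}

\subsection{Counting Levels}

The \emph{height} of a tree is the largest depth of a token in it, or zero if it has no tokens. A tree of height $h$ has $h+1$ \emph{levels}: for $0\le i\le h$, level $i$ is the set of its vertices of depth $i$. Our potential $\Phi_j$ is the total number of levels after $j$ rounds.

Fix a round $j\le k$. A level that exists at the start of the round is \emph{moving} unless it consists of a root that does not link in this round. Let $M$ be the number of moving levels. We note that
\begin{equation}\label{cover}
\text{every crossing edge has a token on a moving level,}
\end{equation}
because the larger of the two vertices holding its tokens is either a non-root or a root that links.

A tree $T$ at the end of the round is formed from one or more trees at the start, its \emph{constituents}. Let $\mu(T)$ be the number of moving levels in these. Exactly one of their roots does not link, so they have $\mu(T)+1$ levels in all.

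\begin{lemma}\label{halve}
Tree $T$ has at most $\lfloor\mu(T)/2\rfloor+1$ levels.
\end{lemma}

\begin{proof}
Consider the path from a token of $T$ to the root just after the connect. It passes through a sequence of distinct constituents. It enters each at a vertex holding a token, since roots link only to such vertices, and climbs to the root of that constituent. Its vertices thus lie in distinct levels, all but the last of them moving. So the token has depth at most $\mu(T)$ after the connect. Apply Lemma~\ref{tokens}(ii).
\end{proof}

Call $T$ \emph{active} if $\mu(T)>0$ and \emph{passive} otherwise. A passive tree has only one constituent, all of whose tokens are on its root. By \eqref{cover}, no edge joins two passive trees. Lemma~\ref{halve} shows that active trees make progress, so it remains to bound the number of passive ones.

Call a passive tree \emph{pendant} if it is incident to at most one crossing edge and is not incident to $e^*$. The next lemma is the heart of the proof.

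\begin{lemma}\label{pendant}
Each pendant tree is incident to exactly one crossing edge, and there are at most $M$ pendant trees.
\end{lemma}

\begin{proof}
Let $P$ be a pendant tree with root $s$. By Lemma~\ref{prune}(ii), some root outside $P$ uses an edge $e$ with an endpoint in $P$. An edge with both endpoints in $P$ can be used only before round $j$, when its tokens are in $P$, and hence only by a root in $P$. So $e$ is the unique crossing edge incident to $P$. From round $j$ until $e$ is used, $P$ takes part in no link, and the token of $e$ in $P$ stays on $s$. Let $t$ be its mate. We conclude that, in some round after $j$, a root holding $t$ links to $s$.

By \eqref{cover}, $t$ starts round $j$ on a moving level. Charge $P$ to this level. Suppose that two pendant trees are charged to the same level. Let their roots be $s<s'$, and let the corresponding tokens be $t$ and $t'$. Consider the first round, from $j$ on, that starts with $t'$ on a root $r$. By Lemma~\ref{tokens}(iii), $t$ is then on $r$ too. The mate of $t$ is on a vertex no greater than $s$, so after this round's connect $r.p\le s<s'$. Thus $r$ does not link to $s'$ in this round, and in all later rounds the tree containing $t'$ has a root smaller than $s'$. Hence no root holding $t'$ ever links to $s'$, a contradiction.
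\end{proof}

\begin{lemma}\label{passive}
If there are $a$ active and $b$ passive trees, then $b\le a+M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{prune}(i), each crossing edge other than $e^*$ is used by a later link. Each link reduces the number of trees by one, and at least two trees remain after round $k$. So there are at most $a+b-1$ crossing edges, counting $e^*$.

Each of these is incident to at most one passive tree. Let $c$ be the number of pendant trees. Each of them is incident to one crossing edge. Each other passive tree is incident to at least two, except that one might be incident only to $e^*$. Therefore $c+2(b-c)-1\le a+b-1$. This gives $b\le a+c$, and $c\le M$ by Lemma~\ref{pendant}.
\end{proof}

\begin{lemma}\label{drop}
For $1\le j\le k$, $\Phi_j\le(5/6)\Phi_{j-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{halve}, the drop $\Delta=\Phi_{j-1}-\Phi_j$ is at least $\sum_T\lceil\mu(T)/2\rceil$. Hence $\Delta\ge M/2$ and $\Delta\ge a$. By Lemma~\ref{passive},
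\[
\Phi_{j-1}=M+a+b\le 2M+2a\le 6\Delta. \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Algorithms \textsf{R} and \textsf{RA} compute the connected components in fewer than $5\lg n$ rounds. In the worst case each takes $\Theta(\lg n)$ steps and $\Theta(m\lg n)$ work.
\end{theorem}

\begin{proof}
If an edge is crossing after $k\ge 1$ rounds, then Lemma~\ref{drop} gives
\[
2\le\Phi_k\le(5/6)^k\Phi_0\le(5/6)^k n.
\]
So in the run on the input graph no edge is crossing after $\lfloor\log_{6/5}(n/2)\rfloor+1$ rounds, and there are no further links. Another $\lceil\lg n\rceil$ rounds make all trees flat, and the next round changes no parent. The total is at most $\log_{6/5}(n/2)+\lg n+3<4.81\lg n$. The output is correct by Lemma~\ref{correct}.

For the lower bound, take the path $1,2,\dots,n$. The first connect builds a single tree of depth $n-1$, which needs $\lceil\lg(n-1)\rceil$ shortcuts to become flat. The work bounds follow because there are $\Theta(m)$ processes.
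\end{proof}

\section{Related Work}\label{related}

Alternating linking with shortcutting goes back to Hirschberg, Chandra, and Sarwate \cite{HCS79}. Shiloach and Vishkin \cite{SV82} obtained an $O(\lg n)$ step bound. Awerbuch and Shiloach \cite{AS87} simplified their algorithm and analyzed it using the sum of the tree depths as a potential. Our potential is a version of theirs, and Lemma~\ref{halve} is their argument in our setting. In both of these algorithms the extra linking step keeps trees from waiting. Without that step, a potential of this kind need not drop by a constant factor. On a star with center $n$, for example, the first round of \textsf{R} or \textsf{RA} reduces the number of levels only from $n$ to $n-1$. This is why we prune.

The algorithms and their asymptotic bounds are due to Liu and Tarjan \cite{LT19,LT22}, and we know of no proof of the bounds other than theirs. Our comparisons refer to the revised arXiv version of their paper. From it we take the division of trees into active and passive ones (with a slightly different definition), the notion of constituent trees, and the observation that passive trees are not adjacent. Measuring the depths of edge ends, which they do for \textsf{RA}, is the source of our tokens. They also note the standard fact that the edges causing links form a spanning forest, which underlies the edge count in Lemma~\ref{passive}.

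Liu and Tarjan give passive trees zero potential. An active tree of small depth can then absorb passive trees without any drop in potential, and one must bound how long this can go on. They use a different potential for each algorithm and divide each analysis into three cases, which span one, two, and three rounds for \textsf{RA}, and one, two, and five rounds for \textsf{R}. Up to additive constants, the resulting bounds are about $5.13\lg n$ rounds for \textsf{RA} and $8.55\lg n$ for \textsf{R}. The new ingredients here are the pruning in Lemma~\ref{prune} and the charging in Lemma~\ref{pendant}. They let us count passive trees like any others, and they replace all six cases.

\section{Remarks}\label{remarks}

The proof applies equally if each round does any fixed positive number of shortcuts, or shortcuts until all trees are flat. The latter variant is algorithm \textsf{S} of \cite{LT22}, so we also recover its bounds of $O(\lg n)$ rounds and $O(\lg^2 n)$ steps. The proof does rely on the fact that trees only merge. It says nothing about the non-monotone algorithms \textsf{A} and \textsf{P} of \cite{LT22}, for which Liu and Tarjan conjecture an $O(\lg n)$ step bound.

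Lemma~\ref{pendant} needs two features of the algorithms: a root takes the smallest offer, and tokens on the same level reach a root together. The need for the first is known \cite{SV82,LT22}. The second cannot be dropped either. Liu and Tarjan remark in passing that their bounds survive if the shortcut is done in place, one vertex at a time in arbitrary order. The following example shows that for \textsf{R} this is not so. It does not affect their theorem, which concerns the simultaneous shortcut.

For $\ell\ge3$, take the $3\ell-1$ vertices
\[
r_\ell<\dots<r_1<r_0<v_2<\dots<v_\ell<u_2<\dots<u_\ell .
\]
The edges are $\{r_1,r_0\}$ and $\{r_0,v_2\}$, the edges $\{v_2,v_i\}$ for $i\ge3$, and the edges $\{v_i,u_i\}$ and $\{u_i,r_i\}$ for $i\ge2$. Do each shortcut in decreasing vertex order, except that in round $j$, for $2\le j<\ell$, process $v_{j+1}$ last. By induction, the following holds after round $j<\ell$:
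\begin{itemize}
\item for $i>j$, the set $\{r_i,u_i\}$ is a tree, and all remaining vertices form one tree with root $r_j$;
\item $r_{j-1}$ and $v_{j+1}$ are children of $r_j$, and $v_i$ is a child of $r_{j-1}$ for $i>j+1$.
\end{itemize}
Indeed, this is true after round $1$. The only link in round $j+1$ is that of $r_j$ to $r_{j+1}$. The shortcut then moves $v_i$ to $r_j$ for $i>j+2$, moves $r_{j-1}$ to $r_{j+1}$, and finally moves $v_{j+2}$ to $r_{j+1}$. Thus this version of \textsf{R} takes at least $\ell=\Omega(n)$ rounds.

We do not know the best constant in Theorem~\ref{main} for either algorithm.

\end{document}
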